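\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
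\newcommand{\CO}{\mathcal O}
\newcommand{\bk}{\mathbf k}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{On fields trace definable in some valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fields that are trace definable, in the sense of Walsberg, in algebraically closed valued fields of any characteristic and in $p$-adically closed fields. We show that no such field is formally real, and that $\Qq_p$ does not trace define $\Qq_q$ for $q\neq p$. Both results hold for local trace definability.

The main tool is an automorphism of the ambient field that acts as an infinitesimal translation of the traced group. We analyse its orbits in terms of balls, the residue field and the value group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Halevi, Hasson and Peterzil classified the fields interpretable in several families of valued fields \cite{HHPfields}, and then turned to interpretable groups \cite{HHPgroups}. Their work shows, for example, that $\Qq_p$ interprets neither $\Rr$ nor $\Qq_q$ for $q\ne p$. Here we ask whether these fields can still be told apart under a much weaker notion of interpretation, due to Walsberg \cite{WalNotes,WalI,WalII}.

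A theory $T$ \emph{locally trace defines} a structure $\CN$ if it has a model $\CM$ with the following property: for every definable $X\sub N^k$ there are a map $\tau:N\to M^d$ and a definable $Y\sub M^{dk}$ such that
\[
(a_1,\dots,a_k)\in X\iff(\tau(a_1),\dots,\tau(a_k))\in Y .
\]
It \emph{trace defines} $\CN$ if one map $\tau$ serves for all $X$. Interpretable structures are trace definable. In general, however, $\tau$ is an arbitrary function whose image need not be definable, so there is no definable quotient to study.

Walsberg showed that an infinite field trace definable in an algebraically closed valued field by a map with $d=1$ is real closed or algebraically closed, and he expected that, for any $d$, only algebraically closed fields occur \cite[\S7.2]{WalNotes}. The real closed case was thus left open even for $d=1$. Our main theorem excludes it for all $d$, and also in the $p$-adic setting.

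\begin{theorem}[Section \ref{S:main}]\label{T:real}
Let $K$ be either (i) an algebraically closed valued field, of any characteristic, or (ii) a $p$-adically closed field. There are no map $\tau:\Zz\to K^d$ and definable set $Y\sub K^{5d}$ such that, for all integers $y,y',x,a,b$,
\[
y+y'<ax+b\iff(\tau(y),\tau(y'),\tau(x),\tau(a),\tau(b))\in Y .
\]
Consequently, $\Th(K)$ does not locally trace define any formally real field. In particular, it does not trace define $\Rr$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Together with Walsberg's result, the theorem shows that an infinite field trace definable in an algebraically closed valued field with $d=1$ is algebraically closed.
\item For larger $d$ the expectation is false as stated: Example \ref{E:notac} gives a field that is not algebraically closed and is trace definable in $\mathrm{ACVF}_{0,p}$.
\end{enumerate}
\end{remark}

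The same method separates the primes.

\begin{theorem}[Section \ref{S:main}]\label{T:primes}
Let $K$ be a $p$-adically closed field and $q\neq p$ a prime. There are no map $\tau:\Zz\to K^d$ and definable set $Y\sub K^{4d}$ such that, for all integers $y,y',b,e$,
\[
v_q(y+y'-b)>v_q(e)\iff(\tau(y),\tau(y'),\tau(b),\tau(e))\in Y .
\]
Consequently, $\Th(K)$ does not locally trace define $\Qq_q$, or any valued field of mixed characteristic $(0,q)$.
\end{theorem}

Thus, among the completions of $\Qq$, the only one that $\Th(\Qq_p)$ locally trace defines is $\Qq_p$ itself.

The key idea of \cite{HHPgroups} is to give up on describing the group as a whole. One passes instead to an infinitesimal subgroup and locates it in one of the sorts $K$, $K/\CO$, $\bk$, $\Gamma$. There definable functions are simple, and in $\Gamma$ they are piecewise linear. We use none of the theorems of that paper, but our proof, in three steps, loosely resembles this plan.

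The first step is to find an infinitesimal translation. An arbitrary map $\tau$ has no reason to be compatible with translations. This changes if each integer is written as a sum of two others. Using only NIP, we find in an elementary extension a progression $c+n\eps=y_n+y_n'$ such that the pairs $r_n=(\tau(y_n),\tau(y'_n))$ form the orbit of an \emph{automorphism} of $K$. So $\eps$ is infinitesimal in the sense that $K$ cannot detect translation by it.

The second step describes the sets $\{n:\phi(r_n,z)\}$. Nested balls split the linear span of an orbit into blocks, each with its own rate of growth in $\Gamma$. Within a block, a formula sees only a linear recurrence over the residue field, and such a recurrence cannot tell left from right. So if $\phi(r_n,z)$ defines a half-line, its endpoint is detected by a comparison in $\Gamma$, which we call a \emph{wall}.

The last step uses the linearity of $\Gamma$. If the endpoint is $ax+b$, then for each slope $x$ some $\Gamma$-valued function of $(a,b)$ is essentially monotone in $ax+b$. A single formula supplies only boundedly many such functions at a time, up to additive constants. Two slopes must then share one, which is impossible.

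\subsection{Previous work on trace definability of fields}
Walsberg proved that an infinite field trace definable in a pure algebraically closed field is algebraically closed \cite[\S7.2]{WalNotes}. He also showed that stability, NIP and finiteness of dp-rank are preserved under trace definability \cite{WalI}. These properties do not separate the fields considered here, all of which are dp-minimal and unstable. The real and $p$-adic fields also share the regularity and incidence theorems of distal structures \cite{ChSt,CGS}. Trace definability really is weaker than interpretability in this context: the structure induced on the balls of $\Qq_p$ interprets no infinite field, yet its theory trace defines $\Qq_p$ \cite{WalII}. We know of no earlier proof that $\Rr$ is not trace definable in an algebraically closed valued field or in $\Qq_p$, or that $\Qq_q$ is not trace definable in $\Qq_p$.

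Several ingredients have older sources. Playing a Ramsey theorem against NIP is familiar from the collapse of generalised indiscernibles \cite{GHS}. Proposition \ref{P:blocks} is a valued form of the classical reduction of order for linear difference equations. Lemma \ref{L:residue} is modelled on the weak Skolem--Mahler--Lech theorems of B\'ezivin and Methfessel \cite{Bez,Met}. Lemma \ref{L:basis} is a standard exchange argument for valuated matroids \cite{DW}.

\subsection{Structure of the paper}
Section \ref{S:prelim} lists the facts we quote. The automorphism is constructed in Section \ref{S:shift}, for an arbitrary NIP structure, and its orbits are analysed in Section \ref{S:orbits}. Theorems \ref{T:real} and \ref{T:primes} are proved in Section \ref{S:main}. Section \ref{S:examples} contains examples and questions.

\section{Background and preliminaries}\label{S:prelim}

\subsection{Notation and terminology}
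Formulas and definable sets may have parameters. A valued field $(K,v)$ has valuation ring $\CO$, residue field $\bk$, residue map $\res$ and value group $\Gamma$. It is \emph{$p$-adically closed} if it is elementarily equivalent to a finite extension of $\Qq_p$. We refer to the two settings of Theorem \ref{T:real} as \emph{the algebraically closed case} and \emph{the $p$-adic case}. In both, $K$ has NIP; see \cite[Appendix A]{Simon}.

In the $p$-adic case the quotients $\CO/p^l\CO$ and $K^\times/(K^\times)^k$ are finite, and for each $k$ there is $l$ with $1+p^l\CO\sub(K^\times)^k$. Moreover, $\Gamma$ has a least positive element, of which $v(p)$ is an integer multiple.

We use quantifier elimination in the following form.

\begin{fact}[\cite{Rob,Mac,PR}]\label{F:QE}
For every formula $\phi(y)$ there are polynomials $f_1,\dots,f_C\in K[y]$ such that the truth value of $\phi(y)$ is determined by the set of $i$ with $f_i(y)=0$, together with:
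\begin{enumerate}
\item in the algebraically closed case, the relative order of the values $v(f_i(y))$;
\item in the $p$-adic case, the classes of the non-zero $f_i(y)$ in $K^\times/(K^\times)^k$, for some $k$ depending only on $\phi$.
\end{enumerate}
\end{fact}

\subsection{Two Ramsey theorems}
A \emph{progression} is a coset $\rho+M\Zz$ with $M\ge1$, and $M$ is its \emph{difference}. A set of integers is \emph{$D$-sparse} if it contains no $D$ distinct integers in arithmetic progression.

\begin{fact}[van der Waerden \cite{vdW}]\label{F:vdW}
For all $C$ and $D$ there is $W$ such that $W$ consecutive terms of a progression cannot be covered by $C$ sets that are $D$-sparse.
\end{fact}

Let $\Lambda$ be a finite linearly ordered set. A surjection $t:\{1,\dots,l\}\to\Lambda$ is \emph{rigid} if $\min t^{-1}(\lambda)$ increases with $\lambda$.

\begin{fact}[Graham--Rothschild \cite{GR}]\label{F:GR}
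For every finite colouring of $\Zz_{>0}^\Lambda$ and every $l\ge|\Lambda|$ there are positive integers $\eps_1,\dots,\eps_l$ such that the tuples
\[
w(t)=\Big(\sum_{t(i)=\lambda}\eps_i\Big)_{\lambda\in\Lambda},\qquad t:\{1,\dots,l\}\to\Lambda\text{ a rigid surjection},
\]
all have the same colour.
\end{fact}

The usual statement is that, for large $N$, any colouring of the rigid surjections $\{1,\dots,N\}\to\Lambda$ with a given number of colours is constant on all maps $t\circ s$, for some rigid surjection $s:\{1,\dots,N\}\to\{1,\dots,l\}$. To get Fact \ref{F:GR}, colour a surjection according to the sizes of its fibres and put $\eps_i=|s^{-1}(i)|$.

\section{Infinitesimal translations}\label{S:shift}

\textbf{In this section $\CM$ is an infinite NIP structure in a countable language, and $\tau:\Zz\to M^d$ is an arbitrary map.}

\begin{lemma}\label{L:finite}
Let $N\ge1$, and let $\Delta$ be a finite set of formulas over $M$ in $2dN$ variables. There are integers $c$, $\eps>0$ and $y_n,y'_n$ for $0\le n\le N$, with $y_n+y_n'=c+n\eps$, such that
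\[
(\tau(y_n),\tau(y'_n))_{0\le n<N}\quad\text{and}\quad(\tau(y_{n+1}),\tau(y'_{n+1}))_{0\le n<N}
\]
satisfy the same formulas of $\Delta$.
\end{lemma}

\begin{proof}
Define $P:\Zz\to\Zz$ by $P(n)=n$ for $0\le n\le N$ and $P(n)=0$ otherwise. Put $R=N+1$, so that
\begin{equation}\label{e:ends}
P(n-m)=0\qquad\text{whenever }0\le n\le N\text{ and }|m|\ge R .
\end{equation}
Let $\Lambda$ consist of the \emph{ordinary letters} $(\eta,m)$, with $\eta\in\{0,1\}$ and $|m|\le R$, in lexicographic order, followed by one more letter $*$. Let $k$ be the number of ordinary letters. For $w\in\Zz_{>0}^\Lambda$, $\iota\in\{0,1\}$ and $0\le n\le N$, set
\[
y^\iota_n(w)=\sum_{\eta,m}w_{(\eta,m)}\big(P(n-m)+\eta\big)+w_*(n+\iota),\qquad
y'_n(w)=-\sum_{\eta,m}w_{(\eta,m)}P(n-m).
\]
By \eqref{e:ends}, the first letter $(0,-R)$ contributes nothing to these sums. Let $\Phi_\iota(w)$ be the set of formulas of $\Delta$ satisfied by $(\tau(y_n^\iota(w)),\tau(y_n'(w)))_{0\le n<N}$.

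Partition the variables of each formula of $\Delta$ into those for the $\tau(y_n)$ and those for the $\tau(y'_n)$. By NIP there is $J\geq 1$ such that no formula of $\Delta$ shatters $J$ tuples of the second kind. Apply Fact \ref{F:GR} to the colouring $w\mapsto(\Phi_0(w),\Phi_1(w))$, with $l=k+J+3$. We obtain $\eps_1,\dots,\eps_l$ such that the colour of $w(t)$ is a constant $(\Phi_0,\Phi_1)$.

\smallskip
\emph{Step 1: $\Phi_0=\Phi_1$.} Given $S\sub\{1,\dots,J\}$ and $j\in\{1,\dots,J\}$, define a rigid surjection $t$ as follows. It sends $1,\dots,k$ to the ordinary letters in order, and sends $k+j$ to $*$. For $i\neq j$ in $\{1,\dots,J\}$, it sends $k+i$ to $(1_S(i),0)$. All remaining indices go to $(0,-R)$. Take $\iota=1_S(j)$. For $0\le n<N$ we have
\[
y_n^\iota(w(t))=\alpha_n+\sum_{i=1}^J\eps_{k+i}\big(n+1_S(i)\big),\qquad
y'_n(w(t))=\alpha'_n-n\sum_{i\ne j}\eps_{k+i},
\]
where $\alpha_n,\alpha_n'$ are the contributions of the first $k$ indices. The first expression depends on $S$ but not on $j$, and the second depends on $j$ but not on $S$. The formulas of $\Delta$ satisfied by their images under $\tau$ are exactly those in $\Phi_{1_S(j)}$. So a formula lying in exactly one of $\Phi_0,\Phi_1$ would shatter $J$ tuples, contrary to the choice of $J$.

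\smallskip
\emph{Step 2: shifting the index.} Label the first $k+2$ indices by the pairs $(\eta,m)$ with $-R\le m\le R+1$, in lexicographic order. Define rigid surjections $t_0,t_1$ on these indices by
\[
t_0(\eta,m)=(\eta,\min\{m,R\}),\qquad t_1(\eta,m)=(\eta,\max\{m-1,-R\}).
\]
Both send the index $k+3$ to $*$ and all later indices to $(0,-R)$. Put $y_n=y_n^0(w(t_0))$ and $y_n'=y_n'(w(t_0))$. Then $y_n+y_n'=c+n\eps$, where $\eps=\eps_{k+3}$ and $c$ does not depend on $n$.

For $0\le n<N$ we have
\[
y_{n+1}=y^1_n(w(t_1)),\qquad y'_{n+1}=y'_n(w(t_1)).
\]
Indeed, for an index $(\eta,m)$ with $-R<m\le R$ this is the identity $P(n+1-m)=P(n-(m-1))$. For $m=-R$ and $m=R+1$ the values of $P$ on both sides vanish by \eqref{e:ends}, and the letter $*$ contributes $\eps(n+1)$ to both sides of the first equation. Hence the sets of formulas satisfied by the two tuples in the statement are $\Phi_0$ and $\Phi_1$, which are equal by Step 1.
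\end{proof}

View $(\CM,\Zz,\tau)$ as a two-sorted structure, with $\Zz$ an ordered ring. Let $(\CM^*,\Zz^*,\tau)$ be an $|M|^+$-saturated elementary extension in which $\CM^*$ is strongly $|M|^+$-homogeneous.

\begin{proposition}\label{P:shift}
There are $c,\eps\in\Zz^*$ with $\eps>0$, elements $y_n,y_n'\in\Zz^*$ for $n\in\Zz$, and $\sigma\in\Aut(\CM^*/M)$ such that, writing $r_n=(\tau(y_n),\tau(y'_n))$,
\[
y_n+y_n'=c+n\eps\quad\text{and}\quad\sigma(r_n)=r_{n+1}\qquad\text{for all }n\in\Zz .
\]
\end{proposition}

\begin{proof}
Consider the partial type stating that $\eps>0$, that $y_n+y_n'=c+n\eps$ for all $n$, and that $(r_n)_n$ and $(r_{n+1})_n$ have the same type over $M$ in $\CM^*$. Any finite part of it is satisfied by the integers of Lemma \ref{L:finite}, after a translation of the indices. Realise it by saturation, and obtain $\sigma$ by homogeneity.
\end{proof}

\section{Local analysis of an orbit}\label{S:orbits}

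\textbf{In this section $K$ is an $\aleph_1$-saturated algebraically closed valued field or $p$-adically closed field, and $\sigma$ is an automorphism of $K$ fixing some elementary substructure pointwise.} Every positive power of $\sigma$ satisfies the same assumption.

For an element or tuple $u$ we write $u_n=\sigma^n(u)$, and call $(u_n)_{n\in\Zz}$ the \emph{orbit} of $u$. The \emph{drift} of $t\in K^\times$ is $\delta(t)=v(t_1/t_0)$. Since $\sigma$ preserves the order of $\Gamma$, the sequence $v(t_n)$ is strictly increasing, constant or strictly decreasing according as $\delta(t)$ is positive, zero or negative.

In the $p$-adic case $\sigma$ acts trivially on $\CO/p^l\CO$ and on $K^\times/(K^\times)^k$, because these finite sets have representatives in any elementary substructure. If $\delta(t)=0$, then $t_1/t_0$ is a unit and is a $k$-th power for every $k$. Taking $k=|(\CO/p^l\CO)^\times|$, we get
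\begin{equation}\label{e:unit}
\delta(t)=0\ \Longrightarrow\ t_n/t_0\equiv1\pmod{p^l}\quad\text{for all }n\text{ and }l .
\end{equation}

\subsection{Balls and blocks}
Let $T$ be the semilinear bijection of $\bk^\Zz$ given by $(Tw)_n=\sigma^{-1}(w_{n+1})$.

\begin{definition}\label{D:block}
A \emph{block of scale $t\in K^\times$} is a finite family $e^1,\dots,e^s\in K^\Zz$ such that:
\begin{enumerate}
\item $e^j_n/t_n\in\CO$ for all $j$ and $n$;
\item the sequences $(\res(e^j_n/t_n))_n$ are linearly independent over $\bk$, and their span $V$ satisfies $TV=V$;
\item in the $p$-adic case, for every $j$ and $l$ the sequence $(e^j_n/t_n)_n$ is periodic modulo $p^l$, with period a power of $p$.
\end{enumerate}
We call $V$ the \emph{residual space} of the block and $\delta(t)$ its \emph{drift}.
\end{definition}

\begin{proposition}\label{P:blocks}
Let $S\sub K^\Zz$ be the $K$-span of the orbits of $u^1,\dots,u^D\in K$. Then $S$ has a basis that is a union of blocks with pairwise distinct drifts.
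\end{proposition}

\begin{proof}
We use induction on $D$, the case $D=0$ being trivial, and we may assume $u^1\neq0$. Multiplying termwise by the orbit of $u^1$ turns a block of scale $t$ into a block of scale $u^1t$, and adds $\delta(u^1)$ to its drift. So we may assume that $u^1=1$.

Let $(\partial x)_n=x_{n+1}-x_n$. The $K$-linear operator $\partial$ maps $S$ onto the span $S'$ of the orbits of $\sigma(u^j)-u^j$, for $2\le j\le D$. Its kernel consists of the constant sequences, which lie in $S$. Hence every sequence $x$ with $\partial x\in S'$ lies in $S$. By induction $S'$ has a basis of the required form. We lift each of its blocks, say of scale $t$ and with residual space $V$.

\smallskip
\emph{Case 1: $\delta(t)>0$.} For a member $b$ of the block choose $x$ with $\partial x=b$. The closed balls $\{a:v(a-x_n)\ge v(t_n)\}$ decrease as $n$ increases, so by saturation they have a common point. Subtracting it from $x$, we may assume that $x_n/t_n\in\CO$ for all $n$. As $x_n=x_{n+1}-b_n$, we get
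\[
\res(x_n/t_n)=-\res(b_n/t_n).
\]
So these lifts satisfy (1) and (2) of Definition \ref{D:block}, with scale $t$ and residual space $V$. In the $p$-adic case choose $N$ with $t_N/t_0\in p^l\CO$. Since $t_{n+i}/t_n=\sigma^n(t_i/t_0)\equiv t_i/t_0$ modulo $p^l$ for $i\ge 0$, we have
\[
\frac{x_n}{t_n}\equiv-\sum_{0\le i<N}\frac{t_i}{t_0}\cdot\frac{b_{n+i}}{t_{n+i}}\pmod{p^l},
\]
and (3) follows.

\smallskip
\emph{Case 2: $\delta(t)<0$.} Now the balls $\{a:v(a-x_n)\ge v(t_{n-1})\}$ decrease as $n$ decreases. In the same way we choose $x$ with $\partial x=b$ and $x_n/t_{n-1}\in\CO$. Then $\res(x_n/t_{n-1})=\res(b_{n-1}/t_{n-1})$. So the lifts satisfy (1) and (2) with scale $t_{-1}$: their residual space is the translate of $V$ by one index, and translation commutes with $T$. In the $p$-adic case, (3) follows from
\[
\frac{x_n}{t_{n-1}}\equiv\sum_{0\le i<N}\frac{t_{-i}}{t_0}\cdot\frac{b_{n-1-i}}{t_{n-1-i}}\pmod{p^l},
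\]
which holds for large $N$.

\smallskip
\emph{Case 3: $\delta(t)=0$.} There is at most one such block. For each member $b$ let $x$ be the sequence with $x_0=0$ and $\partial x=b/t_0$. All its terms lie in $\CO$. We claim that these sequences, together with the constant sequence $1$, form a block of scale $1$.

Let $\chi_n=\res(t_n/t_0)\in\bk^\times$. The residues of our sequences form a basis of
\[
V'=\{x\in\bk^\Zz:\partial x\in\chi V\}.
\]
The operator $T$ commutes with $\partial$ and respects termwise products. Also $(T\chi)_n=\res(t_n/t_{-1})$, so $T\chi$ is a non-zero constant multiple of $\chi$. Hence $TV'=V'$. In the $p$-adic case, \eqref{e:unit} gives $(\partial x)_n\equiv b_n/t_n$ modulo $p^l$. If this sequence has period $p^j$ modulo $p^l$, then $x$ has period $p^{j+l}$ modulo $p^l$. This proves the claim.

\smallskip
If $S'$ has no block of drift $0$, we add the constant sequence $1$ as a block of scale $1$. The sequences constructed form a basis of $S$. Positive drifts are unchanged, negative drifts are moved by $\sigma^{-1}$, and exactly one block has drift $0$. So the drifts remain distinct.
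\end{proof}

\subsection{The residue field}
Within one block, cancellation can be avoided on most of a suitable progression.

\begin{lemma}\label{L:residue}
Let $e^1,\dots,e^s$ be a block of scale $t$, and let $D\ge\max\{s,2\}$. There is $M\ge1$ with the following property. Let $w=\sum_j c_je^j$ be non-zero, and let $c$ be a coefficient $c_j$ of least value. Then there are a progression $A$ of difference $M$ and a $D$-sparse set $Z$ such that
\[
v(w_n)=v(ct_n)\qquad\text{for all }n\in A\setminus Z .
\]
In the $p$-adic case, given $l\ge1$, we can moreover take $M$ to be a power of $p$, $Z$ to be empty, and $w_n/(ct_n)$ to be constant modulo $p^l$ on $A$.
\end{lemma}

\begin{proof}
The sequence $\bar w_n=\res(w_n/(ct_n))$ is a non-zero element of the residual space $V$. Fix $\rho$ with $\bar w_\rho\neq0$. In the $p$-adic case let $M$ be a power of $p$ that is a common period modulo $p^l$ of the sequences $(e^j_n/t_n)_n$, and take $A=\rho+M\Zz$.

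In the algebraically closed case, let $\xi_n\in V^*$ be evaluation at $n$. The formula $(T^*\xi)(x)=\sigma(\xi(Tx))$ defines a semilinear bijection of $V^*$, and $T^*\xi_n=\xi_{n+1}$. For $n\in\Zz$ and $M\ge1$ let $U(n,M)$ be the span of all $\xi_{n+iM}$, $i\in\Zz$. Its dimension does not depend on $n$.

We claim that $U(n,M)$ is spanned by $\xi_n,\xi_{n+M},\dots,\xi_{n+(D-1)M}$. As $\dim V^*\le D$, there is $j\le D$ such that $\xi_{n+jM}$ lies in the span $U$ of the $\xi_{n+iM}$ with $0\le i<j$. Then $(T^*)^MU\sub U$, and equality holds by dimension. So $U=U(n,M)$, proving the claim.

Choose $M$ so that $\dim U(0,M)$ is minimal; this choice does not depend on $w$. Let $A=\rho+M\Zz$ and $Z=\{n\in A:\bar w_n=0\}$. Suppose that $Z$ contains $n,n+M',\dots,n+(D-1)M'$ with $M'>0$. Then $M$ divides $M'$, so $U(n,M')\sub U(\rho,M)$, and the two spaces are equal by minimality. By the claim, every element of $U(n,M')$ vanishes at $\bar w$. Hence $\bar w_\rho=0$, a contradiction. So $Z$ is $D$-sparse.
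\end{proof}

\subsection{The value group}
Fix a tuple $r$ in $K$ and a formula $\phi(y,z)$, where $y$ has the length of $r$.

\begin{definition}
Let $\CH\sub K[z]$ be a finite set of polynomials and $\CG$ a finite set of strictly increasing sequences in $\Gamma^\Zz$. A tuple $z$ \emph{has a wall in} $[n_1,n_2]$ if there are $\gamma\in\CG$ and $h,h'\in\CH$, both non-zero at $z$, such that
\[
\gamma_{n_1}\le v\big(h(z)/h'(z)\big)\le\gamma_{n_2}.
\]
\end{definition}

\begin{proposition}\label{P:walls}
There are $\CH$ and $\CG$ as above, a finite set $\CA$ of progressions, and integers $C,D,\ell$ with the following property. If $z$ has no wall in $[n_1-\ell,n_2+\ell]$, then there are $A\in\CA$ and $D$-sparse sets $Z_1,\dots,Z_C$ such that the truth value of $\phi(r_n,z)$ is constant for
\[
n\in(A\cap[n_1,n_2])\setminus(Z_1\cup\dots\cup Z_C).
\]
In the $p$-adic case the differences of the members of $\CA$ are powers of $p$, and the $Z_i$ are empty.
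\end{proposition}

\begin{proof}
Let $f_1(y,z),\dots,f_C(y,z)$ be given by Fact \ref{F:QE}. In the algebraically closed case put $\ell=0$. In the $p$-adic case let $k$ be as in that fact, choose $l\geq 1$ with $1+p^l\CO\sub(K^\times)^k$, and let $v(p^l)$ be $\ell$ times the least positive element of $\Gamma$.

Let $u^1,\dots,u^D$, with $D\ge2$, include the values at $r$ of all monomials in $y$ that occur in the $f_i$. Each sequence $w^i=(f_i(r_n,z))_n$ is a linear combination of the orbits of the $u^j$, and its coefficients are polynomials in $z$.

For a progression $A=\rho+M\Zz$, apply Proposition \ref{P:blocks} to $\sigma^M$ and the elements $\sigma^\rho(u^j)$. This gives a basis of blocks for the span of the restrictions of these orbits to $A$. We index the restricted sequences by $A$, and replace each scale by its image under $\sigma^{-\rho}$. A block of scale $t$ is then normalised by $t_n=\sigma^n(t)$ for $n\in A$. If $t,t'$ are the scales of distinct blocks, then $v(t_n/t'_n)$ is non-constant on $A$, and so strictly monotone on $\Zz$. The coordinates of $w^i|_A$ in this basis are polynomials in $z$. The integer that Lemma \ref{L:residue} attaches to a block divides $A$ into finitely many subprogressions. We call all those obtained from the various blocks the \emph{successors} of $A$.

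Let $\CA$ be the finite set of progressions reached from $\Zz$ in at most $C$ steps of taking successors. Let $\CH$ consist of the coordinates of all $w^i|_A$ with $A\in\CA$. Let $\CG$ consist of those sequences $v(t_n/t_n')$ that are strictly increasing, where $t,t'$ are scales attached to members of $\CA$.

Suppose that $z$ has no wall in $I=[n_1-\ell,n_2+\ell]$. For $h,h'\in\CH$ that are non-zero at $z$, and scales $t,t'$, consider the sequence
\begin{equation}\label{e:gap}
v(h(z)t_n)-v(h'(z)t'_n).
\end{equation}
Either it is constant, or it is strictly monotone and has constant non-zero sign on $I$. In the second situation, in the $p$-adic case, its absolute value is at least $v(p^l)$ on $[n_1,n_2]$.

We choose $\Zz=A_0\supseteq A_1\supseteq\dots\supseteq A_C$ in $\CA$, handling one polynomial at each step. If $w^i$ vanishes on $A_{i-1}$, put $A_i=A_{i-1}$ and $Z_i=\emptyset$. Otherwise write $w^i|_{A_{i-1}}$ as the sum of its components in the blocks. For each non-zero component, of scale $t$, choose a coordinate $h$ for which $v(h(z))$ is least. The $n$-th term of that component has value at least $v(h(z)t_n)$. By what was said about \eqref{e:gap}, one of these lower bounds, say $v(h_i(z)t^i_n)$, is strictly below all the others throughout $I$. Apply Lemma \ref{L:residue} to the corresponding component. We obtain a successor $A_i$ of $A_{i-1}$ and a $D$-sparse set $Z_i$ such that
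\[
v(f_i(r_n,z))=v(h_i(z)t^i_n)\qquad\text{for }n\in(A_i\cap[n_1,n_2])\setminus Z_i .
\]
In the $p$-adic case $Z_i$ is empty. Moreover, $f_i(r_n,z)/(h_i(z)t^i_n)$ is then a unit that is constant modulo $p^l$ on $A_i\cap[n_1,n_2]$, because the other components contribute multiples of $p^l$.

Take $A=A_C$, and let $n$ range over the set in the statement. Each $f_i(r_n,z)$ is either always zero or never zero. The relative order of their values is constant, since \eqref{e:gap} has constant sign. In the $p$-adic case their classes modulo $k$-th powers are constant too, since the class of $t^i_n$ does not depend on $n$. By Fact \ref{F:QE}, the truth value of $\phi(r_n,z)$ is constant.
\end{proof}

\begin{corollary}\label{C:halfline}
With $\CH$ and $\CG$ as in Proposition \ref{P:walls}, there is $L$ such that, whenever $\{n\in\Zz:\phi(r_n,z)\}=\{n\in\Zz:n<n_0\}$ with $n_0\in\Zz$, the tuple $z$ has a wall in $[n_0-L,n_0+L]$.
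\end{corollary}

\begin{proof}
Let $W$ be given by Fact \ref{F:vdW} for $C$ and $D$. Choose $L'$ so that any $L'$ consecutive integers contain $W$ terms of each member of $\CA$, and put $L=L'+\ell$. If there is no wall, apply the proposition to $[n_0-L',n_0+L']$. By the choice of $W$, the set on which the truth value is constant has points on both sides of $n_0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{C:period}
In the $p$-adic case, if $q\neq p$ is prime, then $\{n\in\Zz:\phi(r_n,z)\}\ne q\Zz$ for every $z$.
\end{corollary}

\begin{proof}
Fix $z$. For each of the finitely many triples $(\gamma,h,h')$, the sequence $\gamma$ is either always below $v(h(z)/h'(z))$ or eventually above it. So $z$ has no wall in any interval far enough to the right. By Proposition \ref{P:walls}, the truth value of $\phi(r_n,z)$ is constant on $q$ consecutive terms of a progression whose difference is a power of $p$. These terms represent all classes modulo $q$.
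\end{proof}

\section{The main theorems}\label{S:main}

\subsection{Formally real fields}
The following lemma expresses the linearity of $\Gamma$ that we need. At any given point, the values of a finite family of polynomials reduce to the values of boundedly many of them.

\begin{lemma}\label{L:basis}
Let $F$ be a finite set of polynomials over a valued field $K$, and let $\zeta$ be a point. There is a linearly independent $B\sub F$ such that every $f\in F$ with $f(\zeta)\neq0$ can be written as $f=\sum_{g\in B}c_gg$, with $v(f(\zeta))=v(c_gg(\zeta))$ for some $g\in B$.
\end{lemma}

\begin{proof}
Let $F'=\{f\in F:f(\zeta)\neq0\}$, and fix a determinant function on its span. Among the bases $B\sub F'$ of this span, choose one that minimises $v(\det B)-\sum_{g\in B}v(g(\zeta))$. Let $f=\sum_g c_gg\in F'$. If $c_g\neq0$, replacing $g$ by $f$ gives another basis and multiplies the determinant by $\pm c_g$. Minimality gives $v(c_gg(\zeta))\ge v(f(\zeta))$. The terms $c_gg(\zeta)$ add up to $f(\zeta)$, so equality holds for at least one of them.
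\end{proof}

\begin{proof}[Proof of Theorem \ref{T:real}]
Suppose that $\tau$ exists and that $Y$ is defined by $\phi$. Apply Proposition \ref{P:shift} to the valued field and to $\tau$, and from now on write $K$ for the resulting elementary extension. The assumptions of Section \ref{S:orbits} hold, and $r_n=\sigma^n(r_0)$. For $x,a,b\in\Zz$ put
\[
\theta_x=\tau(x),\qquad\zeta_{a,b}=(\tau(a\eps),\tau(c+b\eps)).
\]
The inequality $y_n+y_n'<(a\eps)x+(c+b\eps)$ is equivalent to $n<ax+b$. So
\[
\phi(r_n,\theta_x,\zeta_{a,b})\iff n<ax+b .
\]
Let $\CH$, $\CG$ and $L$ be given by Corollary \ref{C:halfline}, with $z=(\theta,\zeta)$. Let $e$ be the dimension of the space of polynomials in $\zeta$ of degree at most the largest degree of a member of $\CH$. Put $m=e^2+1$ and
\[
F=\{h(\theta_x,\cdot):h\in\CH,\ 1\le x\le m\}.
\]

Fix $(a,b)\in\Zz^2$. For each $x\in\{1,\dots,m\}$, the tuple $(\theta_x,\zeta_{a,b})$ has a wall in $[ax+b-L,ax+b+L]$, witnessed by some $\gamma^x\in\CG$ and $h_x,h'_x\in\CH$. Apply Lemma \ref{L:basis} to $F$ and $\zeta_{a,b}$, obtaining $B$ with $|B|\le e$. For each $x$ there are $g_x,g_x'\in B$, non-zero at $\zeta_{a,b}$, such that
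\[
v\left(\frac{h_x(\theta_x,\zeta_{a,b})}{h'_x(\theta_x,\zeta_{a,b})}\right)=\kappa_x+v\left(\frac{g_x(\zeta_{a,b})}{g'_x(\zeta_{a,b})}\right).
\]
Here $\kappa_x$ is the value of a quotient of two coordinates of members of $F$ with respect to $B$. It therefore lies in a finite subset of $\Gamma$ that depends only on $F$.

As $m>e^2$, there are $x>x'$ with $(g_x,g_x')=(g_{x'},g'_{x'})$. Call this pair $(g,g')$, and write $\Psi(a,b)=v(g(\zeta_{a,b})/g'(\zeta_{a,b}))$. Then
\begin{align}
\gamma^x_{ax+b-L}&\le\kappa_x+\Psi(a,b)\le\gamma^x_{ax+b+L},\label{e:first}\\
\gamma^{x'}_{ax'+b-L}&\le\kappa_{x'}+\Psi(a,b)\le\gamma^{x'}_{ax'+b+L}.\label{e:second}
\end{align}
Colour $(a,b)$ by the tuple $(x,x',g,g',\gamma^x,\gamma^{x'},\kappa_x,\kappa_{x'})$. This is a finite colouring of $\Zz^2$.

Fix a colour, and let $\omega=(2,-x-x')$. Suppose that $(a,b)$ and $(a,b)+j\omega$ both have this colour, with $j>2L$. In passing from the first point to the second, $ax+b$ increases by $j(x-x')>2L$, and $ax'+b$ decreases by the same amount. Since $\gamma^x$ and $\gamma^{x'}$ are strictly increasing, \eqref{e:first} shows that $\Psi$ strictly increases, while \eqref{e:second} shows that it strictly decreases. This is impossible.

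So the colour class meets each coset of $\Zz\omega$ in at most $2L+1$ points. The square $[1,N]^2$ meets $O(N)$ such cosets, and hence contains $O(N)$ points of each colour. For large $N$ this is a contradiction, and the first assertion is proved.

Finally, let $E$ be a formally real field. By Lagrange's theorem, integers satisfy $y+y'<ax+b$ if and only if $ax+b-y-y'-1$ is a sum of four squares in $E$. So the relation in the theorem is the restriction to $\Zz$ of a relation definable in $E$. By the first assertion, applied to an arbitrary model of $\Th(K)$, this theory does not locally trace define $E$.
\end{proof}

\subsection{Distinct primes}

\begin{proof}[Proof of Theorem \ref{T:primes}]
Suppose that $\tau$ exists and that $Y$ is defined by $\phi$. Apply Proposition \ref{P:shift}, and let $z=(\tau(c),\tau(\eps))$. The relation $v_q(u)>v_q(e)$ is definable in the ring $\Zz$. For non-zero $e$ and a fixed integer $n$, it holds of $(ne,e)$ exactly when $q$ divides $n$, and this remains true in $\Zz^*$. As $y_n+y_n'-c=n\eps$, we get $\{n:\phi(r_n,z)\}=q\Zz$, contradicting Corollary \ref{C:period}.

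A valuation of mixed characteristic $(0,q)$ restricts to the $q$-adic valuation on $\Zz$, and the valuation of $\Qq_q$ is definable in the pure field. The second assertion follows.
\end{proof}

\subsection{Concluding remarks}
By compactness, both theorems have finite forms. For every formula and every $K$ as in the theorem, there is $N$ such that no choice of parameters and of $\tau:[-N,N]\cap\Zz\to K^d$ gives the stated equivalence on $[-N,N]$.

The proofs also give somewhat more than the statements about fields. Theorem \ref{T:real} excludes every non-zero ordered ring. Theorem \ref{T:primes} uses no multiplication, so it already excludes the group $(\Zz,+)$ equipped with the relation $v_q(x)>v_q(y)$.

\section{Examples}\label{S:examples}

\begin{example}[A fixed slope]
Choose $\pi\in K^\times$ with $v(\pi)>0$, and let $\tau(y)=\pi^y$. For a fixed integer $x$, we have $y+y'<ax+b$ if and only if $v(\tau(y)\tau(y'))<v(\tau(a)^x\tau(b))$. So each slope separately is accounted for by $\Gamma$. What Theorem \ref{T:real} rules out is a single formula that works for all slopes.
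\end{example}

\begin{example}[A field that is not algebraically closed]\label{E:notac}
Let $G=\Zz_{(p)}$ be the ordered group of rationals with denominator prime to $p$. Let $E=\Cc((t^G))$, with its $t$-adic valuation $v_t$ and leading coefficient map $\ac$. This field is not algebraically closed, since $t$ has no $p$-th root. We show that $\mathrm{ACVF}_{0,p}$ trace defines it.

We use Pas's theorem \cite{Pas}, together with quantifier elimination for $\Cc$ and for the dense regular group $G$ \cite{Wei}. These show that every definable subset of $E^n$ is a Boolean combination of conditions
\[
f=0,\qquad v_t(f)\ge v_t(g),\qquad v_t(f/g)\in p^kG,\qquad Q(\ac f_1,\dots,\ac f_s)=0 .
\]
Here $f,g,f_i$ are polynomials over $E$, which may be assumed non-zero at the point in the last three conditions, and $Q$ is a polynomial over $\Cc$.

Identify $\Cc$ with $\Cc_p$ as an abstract field. Give the algebraically closed field $K=\Cc((t^\Qq))$ the valuation $v(f)=(v_t(f),v_p(\ac f))\in\Qq\times\Qq$, ordered lexicographically. In an elementary extension choose a value $\mu$ that lies above $\{0\}\times\Qq$ and below all larger values of $K$. On $K^\times$ we then have
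\[
v_t(f)\ge v_t(g)\iff v(f)\ge v(g)-\mu .
\]
Let $\lambda=1+p^2$, and define $\Cc$-linear field endomorphisms of $E$ termwise by $\alpha(t^\gamma)=\lambda^\gamma t^\gamma$ and $\beta(t^\gamma)=t^{2\gamma}$. The power $\lambda^\gamma$ makes sense because $G\sub\Zz_p$, and $v_p(\lambda^\gamma-1)=2+v_p(\gamma)$. For non-zero $f,g,f_i\in E$ we have
\begin{align*}
v_t(f/g)\in p^kG&\iff v\big(\alpha(f)g-f\alpha(g)\big)\ge v(p^{k+2}fg),\\
Q(\ac f_1,\dots,\ac f_s)=0&\iff v_t\big(Q(f_1^2/\beta(f_1),\dots,f_s^2/\beta(f_s))\big)>0 .
\end{align*}
Since $\alpha$ and $\beta$ are ring homomorphisms, all four kinds of condition are pulled back from definable sets by the single map $\tau(x)=(x,\alpha(x),\beta(x))$.
\end{example}

We do not know whether such an example exists in equal characteristic, and we leave open the following two questions.

\begin{question}
Does $\mathrm{ACVF}_{0,p}$ locally trace define $\Qq_p$?
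\end{question}

\begin{question}
Proposition \ref{P:shift} requires $\tau$ to be applied to $y$ and $y'$ separately. Does Theorem \ref{T:real} remain true for the binary relation $y<ax+b$ between points $(x,y)$ and lines $(a,b)$, with $\tau$ defined on pairs?
\end{question}

\end{document}
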